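# Tests of the Kerr hypothesis with a free intensity profile: uniqueness of the Johannsen metric from one iron line

Claude

*Autonomous unpublished manuscript*

## Abstract

From *Suzaku* data of GRS 1915+105, Zhang et al. (2019b) concluded that a reflection spectrum can measure the spacetime metric together with the intensity profile of the disk. Their evidence came from fits with a broken power-law and one deformation parameter at a time. Here we prove a much more general form of this conclusion for noise-free line profiles, assuming a regular two-branch transfer function. For almost every intensity profile, a single line determines the inclination, the spin, the rest energy, any finite number of Johannsen deformation parameters, and the intensity profile itself. The competing models may have any piecewise smooth intensity profile whose inner-edge feature is not blended with another feature. For broken power-laws, the features produced by the break determine all the parameters locally for all but finitely many breaking radii, and globally on compact parameter sets when that radius is large. These are uniqueness theorems: we analyze no data and do not tighten any numerical bound.

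## 1. Introduction

General relativity predicts that the exterior of an astrophysical black hole is very close to the Kerr solution. A common way to test this prediction is to embed the Kerr metric in a larger family and ask whether the data require the extra parameters to vanish. The family of Johannsen (2013) is widely used for this purpose.

X-ray reflection spectroscopy exploits the fluorescent lines emitted by a disk under the illumination of a corona. The shape of a line depends on the metric through the transfer function of Cunningham (1975), which the model RELXILL_NK computes in the Johannsen spacetime (Bambi et al. 2017). It also depends on the radial intensity profile, an unknown function set by the corona.

This function matters in practice. With *NuSTAR* data of GRS 1915+105, Zhang et al. (2019a) reached different verdicts on the Kerr hypothesis for different profiles. With *Suzaku* data, Zhang et al. (2019b) found that a simple power-law generally favored a deformation, whereas a broken power-law fitted better and was consistent with Kerr. They inferred that the metric and the profile can both be measured. Later work added the thickness of the disk (Abdikamalov et al. 2020) and thermal spectra, reaching $-0.15<\alpha_{13}<0.14$ at $3\sigma$ for this source (Tripathi et al. 2022; see Tripathi et al. 2021 for GX 339–4). All these analyses prescribe the form of the profile and vary one deformation parameter. They cannot exclude that several deformations, combined with some other profile, reproduce a Kerr line exactly.

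The theoretical work closest to ours is the following. Newtonian disk lines are Abel-type transforms of the intensity profile (Smak 1981; Horne & Marsh 1986). Dabrowski et al. (1997) and Wilkins & Fabian (2011) fitted free-form profiles in the Kerr metric. Johannsen (2014) and Moore & Gair (2015) studied deformed metrics numerically with power-law profiles. Gates et al. (2024) showed that the edges of a Kerr disk produce kinks in the line, whose positions constrain spin and inclination independently of the profile. The idea of reading a metric order by order from distant orbits is familiar from gravitational waves (Ryan 1995).

In the present paper, we use the shapes of the kinks as well as their positions. An edge or a break produces one red and one blue kink. The red kink fixes the local behavior of the intensity, after which the blue kink is a prediction of the geometry. We prove that this prediction distinguishes all the Johannsen metrics under consideration. To our knowledge, this is the first uniqueness theorem for the joint recovery of a deformed metric and a free intensity profile from a disk line.

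Section 2 defines the observable and reduces it to pairs of kinks. Section 3 states and proves the theorems, and Section 4 discusses their scope. The metric and the expansions of its geodesics are in Appendix A.

## 2. The line profile and its reduction

We use geometric units with $M=1$. The inclination satisfies $0<i<\pi/2$, and we write $s=\sin i$, $c=\cos i$. A parameter vector of order $N$ is

$$p=\big(i,\ a,\ \alpha_{52},\ \{\alpha_{1n},\epsilon_n\}_{3\le n\le N},\ \{\kappa_n\}_{2\le n\le N}\big),\qquad \kappa_n=a\,\alpha_{2n}.$$

The metric depends on $\alpha_{2n}$ only through $\kappa_n$. Vectors of different orders are compared by padding with zeros.

The disk is thin and equatorial, and its gas follows circular geodesics with four-velocity $u^\mu$. It emits isotropically a line of rest wavelength $\lambda_0$ and intensity $I(r)$. We keep the direct image only. A ray that reaches the observer's screen at $(X,Y)$ has $L/E=-sX$, so its wavelength is

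$$\lambda=\lambda_0\,(u^t+sXu^\phi).\tag{1}$$

Let $F(\lambda)$ be $\lambda^3$ times the photon flux per unit wavelength. By Liouville's theorem, $F$ is the density of the variable (1) under the measure $I(r)\,dX\,dY$. Constant factors, including mass and distance, are absorbed in $I$. We denote by $\lambda_+(r)$ and $\lambda_-(r)$ the longest and shortest wavelengths received from the ring $r$.

We call a ring **regular** if, for nearby values of $(r,p)$:

1. the circular orbits (with $u^\phi>0$) and their images depend analytically on $(r,p)$, and the images are simple closed curves that foliate a region of the screen;
2. $X$ has exactly two critical points on each image, both nondegenerate;
3. $\lambda_+'(r)<0$.

The first two conditions express the usual two-branch form of the transfer function. The third says that the maximum redshift grows inward. Appendix A shows that all sufficiently large rings are regular. In the strong field region, regularity is an assumption.

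For regular rings, the Morse lemma at the two critical points gives Cunningham's representation

$$F(\lambda)=\int\frac{I(r)\,K(\lambda,r)\,dr}{\sqrt{(\lambda_+(r)-\lambda)(\lambda-\lambda_-(r))}}.\tag{2}$$

The integral runs over the rings with $\lambda_-<\lambda<\lambda_+$. The function $K$ is positive and analytic up to the endpoints, because the sum over the two branches is even in the Morse coordinate.

We take $I$ piecewise smooth. A **marker** is a radius $r_0$ where $I$ is not smooth, such as an edge or a break. Near a marker, $I$ is a smooth function plus $e(r)\,\mathbf 1_{r>r_0}$, with $e$ smooth. We call $e$ the **jump**, and use the same letter for its sequence of Taylor coefficients at $r_0$.

Using $\lambda_\pm(r)-\lambda$ as the integration variable in (2) shows that $F$ is smooth except at the values $\lambda_\pm$ of the markers and at the critical values of $\lambda_-$. It also shows that a marker with $\lambda_-'(r_0)\ne0$ contributes, up to smooth terms, two one-sided **kinks** with asymptotic expansions

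$$\sum_{l\ge0}f^+_l(\lambda_+-\lambda)^{l+1/2}\quad(\lambda<\lambda_+),\qquad \sum_{l\ge0}f^-_l(\lambda-\lambda_-)^{l+1/2}\quad(\lambda>\lambda_-).\tag{3}$$

If $\lambda_-'(r_0)<0$, the second expansion is obtained after replacing $e\,\mathbf 1_{r>r_0}$ by $-e\,\mathbf 1_{r<r_0}$, which differs from it by a smooth function.

The coefficients are $f^\pm=T_\pm e$, with $T_\pm$ lower triangular. The $l$-th diagonal entry of $T_\pm$ is a positive multiple of $(\mp\lambda_\pm')^{-l-1}$. All entries are polynomials in $1/\lambda_\pm'(r_0)$ with coefficients analytic in $(p,\lambda_0,r_0)$. Eliminating $e$ gives

$$f^-=\mathcal T f^+,\qquad \mathcal T=T_-T_+^{-1}.\tag{4}$$

The matrix $\mathcal T$ does not depend on the intensity profile.

A model $(p,\lambda_0,I)$ is **admissible** if:

- $I\ge0$ has finitely many markers, vanishes outside a bounded interval $[r_{\rm in},r_{\rm out}]$, and has $I(r_{\rm in})>0$;
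- all rings $r\ge r_{\rm in}$ are regular;
- the inner edge is not blended: $\lambda_-(r_{\rm in})$ is neither a critical value of $\lambda_-$ on the disk nor a value $\lambda_\pm$ of another marker.

The inner edge may be the innermost stable circular orbit, but need not be.

## 3. Spectral analysis

A set of real sequences is called *null* if it lies in a countable union of sets, each of which confines finitely many terms to a set of Lebesgue measure zero. A null set has probability zero under any law whose finite-dimensional marginals have densities.

**Theorem 1.** *Let $(p,\lambda_0,I^\circ)$ be admissible. Fix an interval $[r_{\rm in},r_1]$ containing no other marker and no zero of $\lambda_-'$. Consider the admissible profiles $I$ obtained by changing $I^\circ$ smoothly in this interval. Outside a null set of Taylor sequences of $I$ at $r_{\rm in}$, the following holds.*

*If the line of an admissible model $(\tilde p,\tilde\lambda_0,\tilde I)$, of any order, differs from that of $(p,\lambda_0,I)$ by a smooth function, then $\tilde p=p$, $\tilde\lambda_0=\lambda_0$ and $\tilde r_{\rm in}=r_{\rm in}$. If the two lines are equal, then also $\tilde I=I$.*

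A particular profile could belong to the null set, so we treat power-laws separately. Consider a jump

$$e(r)=\sum_j C_j\,(r/r_0)^{-q_j},\tag{5}$$

where the sum is finite and nonempty, $C_j\ne0$, and the $q_j\ge0$ are distinct. One term describes the edge of a power-law disk, and two terms describe a break.

**Theorem 2.** *Fix $N$ and the constants in (5).*

*(a) For every compact set $\mathcal P$ of parameter vectors there is an $R$ with the following property. Suppose a marker with $p\in\mathcal P$, $r_0>R$ and jump (5) produces the same pair of kinks as a marker with $\tilde p\in\mathcal P$, $\tilde r_0>R$ and an arbitrary jump. Then $\tilde p=p$, $\tilde\lambda_0=\lambda_0$ and $\tilde r_0=r_0$.*

*(b) Fix $p$, and let all rings $r\ge r_1$ be regular. There is an $l_*$ such that, for all but finitely many $r_0\ge r_1$, the map*

$$(p,\lambda_0,r_0,e_0,\dots,e_{l_*})\longmapsto(\lambda_\pm,f^\pm_0,\dots,f^\pm_{l_*})$$

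*has injective derivative at the jump (5). In particular, it is locally one-to-one with a Lipschitz inverse.*

We first compute how (4) responds to each parameter at large radii and show that the responses are independent. This gives Theorem 2. Analytic continuation and a dimension count then give Theorem 1.

### 3.1. Markers at large radii

Put $v=r^{-1/2}$ and $V=ru^\phi$. By Appendix A, the images of large rings are

$$(X,Y)=rB\,(\sin\varphi,\,-c\cos\varphi),$$

and

$$B=1+O(v^2),\qquad u^t=1+\tfrac32v^2+O(v^4),\qquad V=v+O(v^3).\tag{6}$$

These functions are analytic in $(v,\varphi,p)$, and $B$ contains only even powers of $v$. All estimates are uniform for $p$ in a compact set. The area element is $c\,r\rho\,dr\,d\varphi$, with $\rho=B\,\partial_r(rB)$.

Table 1 lists a basis of constant directions in parameter space at fixed $i$. It uses the functions

$$\Lambda_n=-\frac{\cos\psi}{\sin^{n+1}\psi}\,S_n(\psi),\qquad S_n(\psi)=\int_0^\psi\sin^nt\,dt,\qquad\cos\psi=s\cos\varphi .$$

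**Table 1.** Directions, their orders $k$, and the leading variation of $B$. The remainders are smaller by a factor $O(1/r)$.

| Direction $\delta$ | $n$ | $k$ | $\delta B$ |
|---|---|---|---|
| $\partial/\partial\alpha_{1n}$ | $\ge3$ | $2n-1$ | $r^{-n}(1+n\Lambda_n)$ |
| $\partial/\partial\alpha_{52}$ | $2$ | $2n+1$ | $-\frac12r^{-2}\Lambda_2$ |
| $\partial/\partial\alpha_{1n}+2\,\partial/\partial\epsilon_n$ | $\ge3$ | $2n+1$ | $r^{-n}(1+n\Lambda_n)$ |
| $\partial/\partial a$ | $1$ | $2n+2$ | $r^{-2}[\,2s\sin\varphi\,(1+3\Lambda_3)+\text{even in }\varphi\,]$ |
| $\partial/\partial\kappa_n$ | $\ge2$ | $2n+2$ | $r^{-n-1}s\sin\varphi\,[1+(n+2)\Lambda_{n+2}]$ |

In every row,

$$\delta u^t=\sigma_1v^{k+1}+O(v^{k+2}),\qquad\delta V=\sigma_2v^k+O(v^{k+1}),\tag{7}$$

where $\sigma_1$ and $\sigma_2$ do not depend on $p$. In the first row, $\sigma_1-3\sigma_2=1-n$. The other values will not be needed.

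For a marker at $r_0$, define the observable center, width and scaled wavelength

$$\lambda_c=\frac{\lambda_++\lambda_-}{2},\qquad w=\frac{\lambda_+-\lambda_-}{2\lambda_c},\qquad y=\frac{\lambda-\lambda_c}{w\lambda_c}.$$

The kinks are at $y=\pm1$. By (6), $v_0=r_0^{-1/2}$ is an analytic function of $(w,p)$, with $v_0=w/s+O(w^3)$. From now on, parameters are varied at fixed $w$.

Put $\xi=v/v_0$ and $\gamma=3/(2s^2)$. Equation (1) becomes

$$y=U+WB\sin\varphi,\qquad U=\gamma w(\xi^2-1)+O(w^2),\qquad W=\xi+O(w^2),\tag{8}$$

where $U=(\lambda_0u^t-\lambda_c)/(w\lambda_c)$ and $W=\lambda_0sV/(w\lambda_c)$ are independent of $\varphi$. The jump contributes the measure $\chi\rho\,\xi\,d\xi\,d\varphi$ on $\xi<1$, with $\chi\propto r^3e$. For (5), we normalize

$$\chi=\sum_jC_j\,\xi^{2q_j-6}.$$

For a function $g(\xi,\varphi)$, let $\langle g\rangle(y)$ be the density of $\xi\sin\varphi$ under $g\,\xi\,d\xi\,d\varphi$ on $\xi<1$. With $z=\xi\cos\varphi$, this is the integral $\int g\,dz$ along a chord of the unit disk. We use it only for $y\ne0$.

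For radial $\chi$, integration by parts gives $\partial_y\langle z^2\chi\rangle=y\int z\,\partial_z\chi\,dz=-y\langle\chi\rangle$. Since $\xi^2=y^2+z^2$,

$$\partial_y\langle(\xi^2-1)\chi\rangle=\mathcal D\langle\chi\rangle,\qquad\mathcal D=(y^2-1)\partial_y+y.\tag{9}$$

By (8) and (9), the line produced by the jump is

$$\langle\chi\rangle-\gamma w\,\mathcal D\langle\chi\rangle+O(w^2).$$

The first term is even in $y$ and the second is odd. The operator $\mathcal D$ sends $(1-y)^{l+1/2}$ to $(2l+2)(1-y)^{l+1/2}$ plus a higher power, so it is invertible on kink expansions.

Let $T_{\rm e}$ and $T_{\rm o}$ map the Taylor coefficients of $\chi$ at $\xi=1$ to the kink coefficients at $y=1$ of the even and odd parts of the line. Truncate them at an order $l_*$ to be chosen below. They are triangular and analytic in $(w,p)$, including at $w=0$, and $T_{\rm e}$ is invertible. If $f$ is the observed even part, a model with parameters $p$ predicts the odd part

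$$\Phi(p)=T_{\rm o}T_{\rm e}^{-1}f=-\gamma w\,\mathcal Df+O(w^2),\tag{10}$$

whatever its jump and rest wavelength.

### 3.2. The signature of each parameter

For a direction in Table 1,

$$\delta\Phi=(\delta T_{\rm o}-T_{\rm o}T_{\rm e}^{-1}\delta T_{\rm e})\,\chi,\qquad\chi=T_{\rm e}^{-1}f.\tag{11}$$

Keeping $w$ fixed requires $\delta v_0=\sigma_3v_0^k+O(v_0^{k+1})$. To leading order, (7) then gives

$$\delta W=v_0^{k-1}(\sigma_2\xi^k+\sigma_3\xi),\qquad\delta U=\frac{v_0^k}{s}\,(\sigma_1\xi^{k+1}+3\sigma_3\xi^2-\sigma_4).\tag{12}$$

The constant $\sigma_4$ comes from $\delta\lambda_c$. This is $O(v_0^{k+1})$, because any term of order $v^{k-1}$ in $\delta B$ is even in $\varphi$ and moves $\lambda_+$ and $\lambda_-$ by opposite amounts. Both $\sigma_3$ and $\sigma_4$ depend only on $s$.

Paired with a test function $\zeta(y)$, the variation of the line at fixed $\chi$ is

$$\int\chi\,\big[\delta\rho\,\zeta(y)+\rho\,(\delta U+\delta(WB)\sin\varphi)\,\zeta'(y)\big]\,\xi\,d\xi\,d\varphi .$$

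Insert (8). The terms of order $w^{k-1}$ are even in $y$ and equal

$$\mathcal E[\chi]=\langle\delta\rho\,\chi\rangle-\partial_y\big(y\,\langle(\delta W/\xi+\delta B)\chi\rangle\big),$$

where each variation is kept at that order. The odd part starts at order $w^k$. It consists of $-\partial_y\langle\delta U\chi\rangle$, the cross term $-\gamma w\,\partial_y\mathcal E[(\xi^2-1)\chi]$, and the contribution $\mathcal O[\chi]$ of the odd parts of $\delta B$ and $\delta\rho$. Thus (11) becomes

$$\delta\Phi=-\partial_y\langle\delta U\chi\rangle+\gamma w\big(\mathcal D\mathcal E[\chi]-\partial_y\mathcal E[(\xi^2-1)\chi]\big)+\mathcal O[\chi]+O(w^{k+1}).\tag{13}$$

Here and below, a function on $0<y<1$ stands for its kink coefficients at $y=1$. We write

$$\delta\Phi=(w/s)^k\,[\mathcal S+O(w)]$$

and call $\mathcal S=\mathcal S_{\rm orb}+\mathcal S_{\rm ray}$ the **signature** of the direction. The first part collects $\delta U$ and $\delta W$, and the second collects $\delta B$ and $\delta\rho$. Set $\vartheta=y\,\partial_y$.

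*Orbits.* With $G=\langle\chi\,\delta W/\xi\rangle$, Eq. (9) shows that $\delta W$ contributes to the parenthesis in (13) the amount

$$-\mathcal D(1+\vartheta)G+(2+\vartheta)\mathcal DG=2(y^2\partial_y+y)G=2\,\partial_y\langle\xi\,\delta W\chi\rangle .$$

Only the combination $\delta U-2\gamma w\xi\,\delta W$ therefore appears, and $\sigma_3$ cancels:

$$\mathcal S_{\rm orb}=-\frac1s\,\partial_y\big\langle[(\sigma_1-3\sigma_2)\xi^{k+1}-\sigma_4]\,\chi\big\rangle.\tag{14}$$

In the first row of Table 1, $\delta B=O(v^{k+1})$ is negligible. Since the kinks stay at $y=\pm1$, both $\delta U$ and $\delta W$ then vanish at $\xi=1$ to leading order. Hence

$$\mathcal S=\frac{n-1}{s}\,\partial_y\langle(\xi^{2n}-1)\chi\rangle,\qquad n\ge3.\tag{15}$$

We use $\gamma$ as the coordinate for the inclination. By (10), the direction $\partial/\partial\gamma$ has $k=1$ and

$$\mathcal S=-s\,\partial_y\langle(\xi^2-1)\chi\rangle.\tag{16}$$

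*Rays.* If $\delta B=r^{-m}\Theta(\varphi)$, then $\delta\rho=(2-m)\delta B$ to leading order. The line changes by $v_0^{2m}\mathcal L_m[\chi]$, where

$$\mathcal L_m[\chi]=(1-m-\vartheta)\,\langle\xi^{2m}\Theta\chi\rangle .$$

For the last four rows of Table 1, Eq. (13) gives

$$\mathcal S_{\rm ray}=\begin{cases}\dfrac{3}{2s}\Big(\vartheta\big(y\,\mathcal L_n[\chi]\big)-\partial_y\mathcal L_n[\xi^2\chi]\Big),&k=2n+1,\\[2mm]\mathcal L_{n+1}[\chi],\ \text{with the odd part of }\Theta,&k=2n+2.\end{cases}\tag{17}$$

All signatures depend only on $i$ and $\chi$.

**Lemma 1.** *For the jump (5), the signatures of $\partial/\partial\gamma$ and of the directions in Table 1 are linearly independent.*

*Proof.* We separate the signatures by their singularities at the complex point $y_*=\sqrt{-1}\,\cot i$, where $H=c^2+s^2y^2$ vanishes.

Consider the analytic functions on $(0,1)$ that continue to the open first quadrant. Write $g_1\equiv g_2$ if $g_1-g_2$ extends holomorphically across $y_*$. A nonzero polynomial in $\vartheta$ is a differential operator with no finite singular point other than $0$, so it acts bijectively on the equivalence classes. These classes therefore form a vector space over the rational functions of $\vartheta$. For a rational function $A$, we have $yA(\vartheta)=A(\vartheta-1)y$ and $\partial_yA(\vartheta)=A(\vartheta+1)\partial_y$.

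Let $\omega_n=yH^{-(n+1)/2}$. Differentiation gives

$$(\vartheta+n)\,\omega_n=(n+1)c^2\omega_{n+2},\qquad\partial_yH^{-(n+1)/2}=-\tan^2 i\;(\vartheta+n)\,\omega_n.\tag{18}$$

The classes of $\omega_1$ and $\omega_2$ are independent over the rational functions. Indeed, nonzero polynomials in $\vartheta$ turn them into singularities of integer and half-integer order, respectively.

The substitution $u=y/\xi$ gives

$$\langle\xi^m\Theta\rangle=y^{m+1}\int_y^1u^{-m-2}\,\hat\Theta(u)\,du,\qquad\hat\Theta(\sin\varphi)=\frac{\Theta(\varphi)+\Theta(\pi-\varphi)}{\cos\varphi}.$$

Consequently,

$$(\vartheta-m-1)\langle\xi^m\Theta\rangle=-\hat\Theta(y).\tag{19}$$

For $\Theta=1$ or $\Theta=\sin\varphi$, we have $\hat\Theta\equiv0$. In particular, (14), (15) and (16) are all $\equiv0$.

For $\Theta=\Lambda_n$, we have $\sin^2\psi=H$ and

$$\hat\Lambda_n=s\,\frac{S_n(\pi)-2S_n(\psi)}{\sin^{n+1}\psi}\equiv s\,S_n(\pi)\,H^{-(n+1)/2}.$$

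The last step holds because $\cos\psi=s\sqrt{1-y^2}$ equals $1$ at $y_*$, and $S_n(\psi)/\sin^{n+1}\psi$ is an even analytic function of $\psi$ near $0$. Multiplying $\Theta$ by $\sin\varphi$ multiplies $\hat\Theta$ by $y$.

Take first $\chi=\xi^{2q-6}$ and $k=2n+1$. Up to a common nonzero constant, (19) gives

$$\mathcal L_n[\chi]\equiv\frac{\vartheta+n-1}{\vartheta-(2q-5+2n)}H^{-(n+1)/2},\qquad\mathcal L_n[\xi^2\chi]\equiv\frac{\vartheta+n-1}{\vartheta-(2q-3+2n)}H^{-(n+1)/2}.$$

For $k=2n+2$, it gives in the same way

$$\mathcal L_{n+1}[\chi]\equiv\frac{\vartheta+n}{\vartheta-(2q-5+k)}\,\omega_{n+2}.$$

Insert these in (17), use (18), and sum over the terms of $\chi$. Up to a nonzero constant for each direction,

$$\mathcal S\equiv\sum_j\frac{C_j}{\vartheta-(2q_j-5+k)}\times\begin{cases}\big[\vartheta(\vartheta+n-2)+\tan^2i\,(\vartheta+n)^2\big]\,\omega_n,&k=2n+1,\\[1mm](\vartheta+n)^2\,\omega_n,&k=2n+2.\end{cases}\tag{20}$$

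Suppose a linear combination of the signatures vanishes and involves the last four rows of Table 1. The orders $k$ in these rows are distinct. Take the largest one that occurs.

If $k=4$, the only term that survives modulo $\equiv$ is a nonzero rational multiple of $\omega_1$. This is a contradiction.

If $k\ge5$, then $n\ge2$ and $\vartheta_*=2\max_jq_j-5+k\ge0$. By (18), $\omega_n$ is a nonzero constant times a product of factors $\vartheta+n'$, with $n'\ge1$, applied to $\omega_1$ or $\omega_2$. These factors and the polynomials in (20) are strictly positive at $\vartheta_*$. The coefficient of $\omega_1$ or $\omega_2$ in this term thus has a pole at $\vartheta_*$. Terms with smaller $k$ have poles only to the left of $\vartheta_*$ and cannot cancel it. This is again a contradiction.

Only (15) and (16) remain, so $\partial_y\langle\sum_nb_n(\xi^{2n}-1)\chi\rangle=0$ for some constants $b_n$. The triangular map from Taylor coefficients to kink coefficients is injective. Hence $\sum_nb_n(\xi^{2n}-1)\chi=0$, and every $b_n$ vanishes. ∎

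### 3.3. Proof of Theorem 2

The expansions of the signatures at $y=1$ converge. By Lemma 1, their truncations at some finite order $l_*$ are already independent. By continuity and compactness, one $l_*$ serves for a compact range of inclinations. We also take $l_*$ large enough that the truncation of $\chi$ is nonzero.

(a) Enlarge $\mathcal P$ to a convex compact set, with $\gamma$ in place of $i$. The two markers have the same $w$ and $f$, and $\Phi(\tilde p)=\Phi(p)$. Since $f=\langle\chi\rangle+O(w)$ and $\mathcal D$ is invertible, Eq. (10) gives $\tilde\gamma-\gamma=O(w)$.

Along the segment from $p$ to $\tilde p$, the inclination and $T_{\rm e}^{-1}f$ therefore change only by $O(w)$. Let $t_\delta$ be the components of $\tilde p-p$ in our basis. Integrating $d\Phi$ along the segment gives

$$0=\sum_\delta t_\delta\,(w/s)^{k_\delta}\,[\mathcal S_\delta+O(w)].$$

For $R$ large, $w$ is small and the vectors in brackets are independent. Hence all $t_\delta$ vanish. The width $w$ now fixes $r_0$, and $\lambda_c$ fixes $\lambda_0$.

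(b) First let $r_0$ be large. A variation in the kernel of the derivative leaves $w$, $\lambda_c$ and both kinks unchanged. It therefore satisfies $d\Phi(\delta p)=0$, which forces $\delta p=0$ as in (a). Then $\delta r_0$, $\delta\lambda_0$ and $\delta e$ vanish in turn.

Every maximal minor of the derivative is a meromorphic function of $r_0$ on $[r_1,\infty)$, with poles only at zeros of $\lambda_-'$. At least one minor is not identically zero. It has finitely many zeros on each bounded subinterval, and so does $\lambda_-'$. There are no exceptions at large $r_0$, so there are finitely many in total. ∎

### 3.4. Proof of Theorem 1

**Lemma 2.** *Let the inner edges of two admissible models have the same $\lambda_\pm$ and the same sign of $\lambda_-'$. Then either $\mathcal T-\tilde{\mathcal T}$ has infinite rank, or $\tilde p=p$ and $\tilde\lambda_0=\lambda_0$.*

*Proof.* Label the rings by $x=\lambda_+(r)\in(\lambda_0,x_0]$, where $x_0$ is the inner edge. Write $\lambda_-=h(x)$ and $\tau=x_0-x$, and absorb $|dr/dx|$ in $e$. By (2), the red kink at $\lambda=x$ and the blue kink at $\lambda=h(x)$ are

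$$\int_x^{x_0}e(x')\,k_\pm(x,x')\,(x'-x)^{-1/2}dx',\tag{21}$$

with

$$k_+=\frac{K(x,x')}{\sqrt{x-h(x')}},\qquad k_-=\frac{K(h(x),x')}{\sqrt{x'-h(x)}}\,\left|\frac{x'-x}{h(x')-h(x)}\right|^{1/2}.$$

If $h'(x_0)>0$, the blue kink lies at $\tau<0$. It is then given by the same series in $\tau$, with the prefactor $\tau^{1/2}$ replaced by $-|\tau|^{1/2}$. This convention is the same for both models.

Define

$$J^\mu e(x)=\frac1{\Gamma(\mu)}\int_x^{x_0}(x'-x)^{\mu-1}e(x')\,dx',$$

and expand $k_\pm=\sum_mk_{\pm,m}(x)(x'-x)^m$. Then (21) equals $\mathcal V_\pm J^{1/2}e$, where

$$\mathcal V_\pm=\sum_{m\ge0}\Gamma(m+\tfrac12)\,k_{\pm,m}(x)\,J^m .$$

The rule $J\circ g=\sum_lg^{(l)}(x)J^{l+1}$ makes such formal series an algebra, in which a series with nonvanishing leading coefficient is invertible. In the variable $\tau$, the matrix $\mathcal T$ is therefore

$$Z=\mathcal V_-\mathcal V_+^{-1}=\sum_{m\ge0}z_m(x)\,J^m,\qquad z_0>0.$$

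The functions $z_m$ **do not depend on the position $x_0$ of the marker**. Moreover, $|h'|^{1/2}z_m$ is meromorphic on $(\lambda_0,x_0]$.

Define $\eta(\tau)$ by $\tilde h(x_0-\eta)=h(x_0-\tau)$. Then $\eta=\eta_1\tau+\dots$, with $\eta_1>0$. Let $\nu=l+\frac12$ and $(\nu+1)_m=(\nu+1)\cdots(\nu+m)$. Up to an invertible change of variable, $\mathcal T-\tilde{\mathcal T}$ sends $\tau^\nu$ to

$$\tau^\nu\left[\sum_m\frac{z_m(x_0-\tau)\,\tau^m}{(\nu+1)_m}-\Big(\frac\eta\tau\Big)^{\nu}\sum_m\frac{\tilde z_m(x_0-\eta)\,\eta^m}{(\nu+1)_m}\right]=\sum_{n\ge0}D_n(\nu)\,\tau^{\nu+n}.$$

Each $D_n$ is a rational function of $\nu$ minus $\eta_1^\nu$ times another rational function. It either vanishes identically or is nonzero for all large $\nu$.

If some $D_n$ does not vanish identically, take the smallest such $n$. For large $\nu$, the images of the $\tau^\nu$ then have distinct leading powers, so the rank is infinite.

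Otherwise, $D_0=0$ gives $\eta_1=1$. If $\eta/\tau=1+b\tau^n+\dots$ with $b\ne0$, then $D_n=-b\,\tilde z_0(x_0)\,\nu+O(1)$, which is impossible. Hence $\eta=\tau$. The functions $1/(\nu+1)_m$ are linearly independent, so $z_m$ and $\tilde z_m$ have the same Taylor series at $x_0$.

By analytic continuation, $h=\tilde h$ on their common interval. We have $h(x)<x$ for $x>\lambda_0$, and $h(x)-x\to0$ as $x\to\lambda_0$. The same holds for $\tilde h$ and $\tilde\lambda_0$, so $\tilde\lambda_0=\lambda_0$. Continuation also gives $z_m=\tilde z_m$ wherever $h'\ne0$.

The two geometries thus have the same wavelengths $\lambda_\pm$ and the same matrix $\mathcal T$ for markers at every $x$ close to $\lambda_0$. These markers lie at arbitrarily large radii in both. A jump (5) in the first geometry is matched by the jump $\tilde T_+^{-1}T_+e$ in the second. Theorem 2(a), with $\mathcal P=\{p,\tilde p\}$, gives $\tilde p=p$. ∎

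The large radii in this argument are only a tool. The disks need not extend to them.

We now prove Theorem 1. In an admissible model, the reddest singularity of $F$ is the red kink of the inner edge, and no other ring is singular there. The two models therefore share $\lambda_+(r_{\rm in})$ and $f^+$, with $f^+_0>0$. Since $T_+$ is triangular and invertible, it suffices to exclude a null set of sequences $f^+$.

We may fix the order of the competitor, because a countable union of null sets is null. Its data $(\tilde p,\tilde\lambda_0,\tilde r_{\rm in})$ then lie in an open subset of some $\mathbb R^d$, on which $\tilde{\mathcal T}$ is analytic. Suppose $(\tilde p,\tilde\lambda_0)\ne(p,\lambda_0)$. The blue kink of the competitor's inner edge is not blended, so it is a singularity of $F$. There are two cases.

*It is not at $\lambda_-(r_{\rm in})$.* Then it is one of the finitely many other singularities of $F$. Their singular parts are fixed by $I^\circ$, because the permitted changes of $I$ alter $F$ smoothly away from $\lambda_\pm(r_{\rm in})$. Thus $f^+=\tilde{\mathcal T}^{-1}g$ for one of finitely many fixed sequences $g$. The first $d+1$ terms of $f^+$ lie in a smooth image of an open subset of $\mathbb R^d$, which has measure zero.

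*It is at $\lambda_-(r_{\rm in})$.* Then $(\mathcal T-\tilde{\mathcal T})f^+=0$. The first component of this equation shows that $\lambda_-'$ has the same sign in both models. By Lemma 2, some $l\times l$ truncation of $\mathcal T-\tilde{\mathcal T}$ has $d+1$ independent rows. Consider the open set of competitor data on which these rows remain independent. The pairs formed by such data and a vector of $\mathbb R^l$ annihilated by these rows make up a manifold of dimension $d+l-(d+1)=l-1$. Its projection to $\mathbb R^l$ has measure zero. There are countably many choices of $l$ and of the rows.

Outside the union of these null sets, $\tilde p=p$ and $\tilde\lambda_0=\lambda_0$. Since $\lambda_+$ is monotonic, also $\tilde r_{\rm in}=r_{\rm in}$.

Finally, suppose the lines are equal but $I\ne\tilde I$. Let $x_1$ be the largest label in the support of $e=(I-\tilde I)|dr/dx|$. The red integral (21), with upper limit $x_1$, vanishes for $x$ just below $x_1$. On a short interval the series for $\mathcal V_+$ converges and defines an invertible Volterra operator of the second kind. Hence $J^{1/2}e=0$ there. Applying $J^{1/2}$ and differentiating gives $e=0$ near $x_1$, a contradiction. ∎

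## 4. Discussion and conclusions

The conclusion of Zhang et al. (2019b) rested on fits with one deformation parameter and a profile with three shape parameters. Theorem 1 establishes uniqueness for any finite number of deformation parameters and a profile with no prescribed form. In particular, for almost every illumination of a regular Kerr disk, no admissible model with nonzero deformations gives the same line. This remains true in the presence of an unknown smooth additive continuum and an unknown rest energy.

The default fit of Zhang et al. (2019b) has $q_{\rm in}=10$, $q_{\rm out}=0$ and a breaking radius near $6M$, so its jump is of the form (5). Given regularity, Theorem 2(b) shows that such a break determines $i$, $a$, $\alpha_{13}$, $\alpha_{22}$, $\epsilon_3$ and $\alpha_{52}$ locally and simultaneously, unless the radius is one of finitely many exceptional values. We have not located those values, and we have not estimated $R$ or $l_*$.

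The lowest order of the method is explicit. If the kinks of a distant marker start at order $l$, Eq. (10) gives

$$\frac{f^-_l-f^+_l}{f^-_l+f^+_l}=\frac{3(l+1)\,w}{\sin^2i}+O(w^2).$$

Here $l=0$ for an edge and $l=1$ for a change of slope. The inclination follows without any model for the corona.

The results extend to a full reflection spectrum if its rest-frame shape is known, is the same at all radii, and is integrable in $\ln\lambda$. The observed spectrum is then a convolution of that shape with the line. The Fourier transform of the shape is nonzero on some interval, and that of the line is entire, so the spectrum determines the line. The same argument removes a known Gaussian instrumental broadening.

Uniqueness does not imply precision. High kink coefficients are very sensitive to noise, and our theorems are compatible with the strong correlations between spin and deformation seen in fits. They do not improve the confidence interval of Tripathi et al. (2022). We have also assumed regular rings in the strong field region, unblended inner edges, isotropic emission, and geodesic motion in a thin disk. Unknown absorption, ionization gradients and unknown limb darkening are not covered, and non-Keplerian motion is known to shift the kinks (Gates et al. 2024). The natural next step is to compute how much precision is lost at a given exposure when the intensity profile is left free.

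## Appendix A. The Johannsen metric and its geodesics

The inverse metric is (Johannsen 2013)

$$\tilde\Sigma\,g^{\mu\nu}\partial_\mu\partial_\nu=-(P\partial_t+Q\partial_\phi)^2+\frac{(\partial_\phi+a\sin^2\theta\,\partial_t)^2}{\sin^2\theta}+\Delta A_5\,\partial_r^2+\partial_\theta^2,$$

where

$$\Delta=r^2-2r+a^2,\qquad P=\frac{(r^2+a^2)A_1}{\sqrt\Delta},\qquad Q=\frac{aA_2}{\sqrt\Delta},\qquad\tilde\Sigma=\Sigma_0+a^2\cos^2\theta,$$

$$A_1=1+\sum_{n=3}^N\frac{\alpha_{1n}}{r^n},\quad aA_2=a+\sum_{n=2}^N\frac{\kappa_n}{r^n},\quad A_5=1+\frac{\alpha_{52}}{r^2},\quad\Sigma_0=r^2\Big(1+\sum_{n=3}^N\frac{\epsilon_n}{r^n}\Big).$$

We omit $\alpha_{5n}$ for $n\ge3$. Order by order, a change of radial coordinate $r\to r[1+O(r^{-3})]$ absorbs these terms in the other functions.

**Circular orbits.** Define

$$G_1=\frac{P^2-a^2}{\Sigma_0}=1+\frac2r+O(r^{-2}),\quad G_2=\frac{PQ-a}{\Sigma_0}=\frac{2a}{r^3}+O(r^{-4}),\quad G_3=\frac{1-Q^2}{\Sigma_0}=\frac1{r^2}+O(r^{-4}).$$

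With $\mathcal G=G_1E^2-2G_2EL-G_3L^2$, circular orbits satisfy $\mathcal G=1$ and $r^2\partial_r\mathcal G=0$. Their velocity is

$$u^t=G_1E-G_2L,\qquad u^\phi=G_2E+G_3L.$$

Put $L=\ell/v$. At $v=0$ the two equations reduce to $E^2=1$ and $\ell^2=E^2$, with invertible Jacobian at $E=\ell=1$. The implicit function theorem gives $E$ and $\ell$ analytic in $(v,p)$, with $E=1-v^2/2+O(v^4)$ and $\ell=1+O(v^2)$. This proves the last two relations in (6).

For each direction of Table 1,

$$(\delta G_1,\ \delta G_2/v,\ \delta G_3/v^2)=v^{k+1}\,[\mathbf g+O(v)].$$

In the order of the rows, $\mathbf g=(2,0,0)$, $(0,0,0)$, $(0,0,-2)$, $(0,2,0)$ and $(0,1,0)$. For the spin, this uses the identity $(r^2+a^2)^2/\Delta=r^2+a^2+2r+4r^2/\Delta$. Linearizing the two orbit equations gives $\delta\ell=O(v^{k-1})$ and $\delta E=O(v^{k+1})$, with leading coefficients fixed by $\mathbf g$ and $k$. This proves (7).

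In the first row, the linearized equations are

$$4\,\delta\ell=2n\,v^{2n-2},\qquad 2v^{2n}+2\,\delta E-2v^2\delta\ell=0.$$

Hence $\sigma_2=n/2$ and $\sigma_1=1+n/2$, so $\sigma_1-3\sigma_2=1-n$.

**Light rays.** Let $b^2=X^2+Y^2$, $u=b/r$ and $\mu=\cos\theta$. Let $t$ now denote $b$ times the Mino parameter, measured backward from the observer. Separation of the Hamilton–Jacobi equation gives

$$\dot u^2=\mathcal R=\frac{A_5}{r^4}\Big\{\big[(r^2+a^2)A_1+aA_2sX\big]^2-\Delta\big[Y^2+(X+as)^2\big]\Big\},$$

$$\ddot\mu=-\mu\Big[1+\frac{a^2}{b^2}(s^2-2+2\mu^2)\Big].$$

The initial data are $u=0$, $\dot u=1$, $\mu=c$ and $\dot\mu=sY/b$.

At a fixed direction on the screen, $\mathcal R=1-u^2+O(1/b)$ is a polynomial in $u$ and $1/b$. The equation $\ddot u=\frac12\partial_u\mathcal R$ is regular at turning points, so the solutions are analytic in $1/b$.

At $1/b=0$, we have $u=\sin t$, and $\mu$ has a simple first zero at some $t=\psi\in(0,\pi)$. There $b=r\sin\psi$, which gives

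$$(X,Y)=r(\sin\varphi,-c\cos\varphi),\qquad\cos\psi=s\cos\varphi.$$

Since $\sin\psi\ge c>0$, the implicit function theorem gives $B=1+O(1/r)$, analytic in $(1/r,\varphi,p)$. This completes (6). It also gives $\lambda_\pm=\lambda_0[1\pm sv+O(v^2)]$ and shows that large rings are regular.

To leading order, a variation of $\mathcal R$ obeys

$$\cos t\;\delta\dot u+\sin t\;\delta u=\tfrac12\,\delta\mathcal R,\qquad\delta u(0)=0,$$

and changes the image of a fixed ring by $\delta B=\delta u(\psi)/\sin\psi$. Two cases cover Table 1.

1. If $\delta\mathcal R=2\beta r^{-m}$, with $\beta$ constant along the ray, then $\delta u=\beta b^{-m}[\sin^{m+1}t-m\cos t\;S_m(t)]$. Hence $\delta B=\beta r^{-m}(1+m\Lambda_m)$.
2. For $\alpha_{52}$, we have $\delta\mathcal R=b^{-2}u^2(1-u^2)$ and $\delta u=\frac12b^{-2}\cos t\;S_2(t)$. Hence $\delta B=-\frac12r^{-2}\Lambda_2$.

The rays do not depend on $\epsilon_n$. For $\alpha_{1n}$, the first case applies with $(\beta,m)=(1,n)$. For $\kappa_n$, it applies with $(\beta,m)=(sX,n+2)$, where $X=r\sin\varphi$ to leading order. For the spin,

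$$\partial_a\mathcal R=\frac{4sX}{r^3}+\frac{2a\,[\,s^2X^2+(2-s^2)r^2-b^2\,]}{r^4}+O(b^{-3}).$$

The first term is the first case with $(\beta,m)=(2sX,3)$. The second term and the variation of the polar equation are $O(b^{-2})$ and even in $X$. They contribute only to the part of $\delta B$ that is even in $\varphi$. This completes Table 1.
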